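\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\m}{m_{\sf f}}
\newcommand{\G}{\mathbf{G}_{ad}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\la}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}

\title[Faithful representations of Chevalley groups]{A short proof of the lower bound for faithful representations of Chevalley groups over $\mathcal O/\mathfrak p^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 20C33; Secondary 20G35.}
\keywords{Chevalley groups; faithful representations; local fields; Weyl operators.}

\begin{document}

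\begin{abstract}
Let $\OO$ be the ring of integers of a non-Archimedean local field, with maximal ideal $\pp$. Bardestani, Karimianpour, Mallahi-Karai and Salmasian used the Stone--von Neumann theorem to bound from below the dimension of a faithful representation of an adjoint Chevalley group over $\OO/\pp^n$. We prove the same bounds by diagonalizing one root subgroup and writing down enough linearly independent operators on one of its eigenspaces. Beyond the standard relations between root elements, the proof needs only the independence of eigenvectors with different eigenvalues.
\end{abstract}

\maketitle

\section{Introduction}

Given a finite group $G$, write $\m(G)$ for the least $N$ such that $G$ embeds in $\mathrm{GL}_N(\C)$. The model for lower bounds on this number is Frobenius' inequality $\m(\mathrm{PSL}_2(\mathbb F_p))\geq (p-1)/2$, which Landazuri, Seitz and Zalesskii~\cite{LS,SZ} extended to the finite simple groups of Lie type. Such bounds force eigenvalues to have high multiplicity. They enter in this way into the work of Sarnak and Xue~\cite{SX} on spectral gaps, and into that of Bourgain and Gamburd~\cite{BG} on expansion in $\mathrm{SL}_2(\ZZ/p^n\ZZ)$.

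For $\mathrm{SL}_k$ and $\mathrm{Sp}_{2k}$ over $\ZZ/p^n\ZZ$, Bardestani and Mallahi-Karai~\cite{BM} obtained lower bounds by explicit matrix computations. All Chevalley types, over the quotient rings of an arbitrary non-Archimedean local field, were then treated by Bardestani, Karimianpour, Mallahi-Karai and Salmasian~\cite{BKMS}. Their proof describes the additive characters of the ring by means of the trace and the different. It then constructs a Heisenberg subgroup with a normal form for its elements, shows that a central character is generic, finds a polarizing subgroup, and applies the Stone--von Neumann theorem. A count of conjugates under a torus finishes the argument. The purpose of this note is to replace these steps, apart from the last one, by a single computation.

The idea is to bound the dimension of $\End(W)$ rather than that of $W$, where $W$ is an eigenspace of the highest root subgroup. The root elements at angle $\pi/3$ to the highest root act on $W$, and there they commute up to scalars. Their products are therefore eigenvectors for conjugation, and different products have different eigenvalues. So $(\dim W)^2$ is at least the number of products. This gives the main theorem of~\cite{BKMS} in full.

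\begin{theorem}\label{main}
Let $\OO$ be the ring of integers of a non-Archimedean local field, let $\pp$ be its maximal ideal, and suppose that $\OO/\pp$ has $q$ elements and characteristic $p$. Let $\Phi$ be the root system of a complex simple Lie algebra. Assume that $p\geq3$, and that $p\geq 5$ if $\Phi={\sf G}_2$. Then for every $n\geq1$ the adjoint Chevalley group of type $\Phi$ over $\OO/\pp^n$ satisfies
\[
\m\big(\G(\OO/\pp^n)\big)\ \geq\ \frac1\varepsilon\,\big(q^n-q^{n-1}\big)\,q^{dn},
\]
with $d$ and $\varepsilon$ as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{||c||c|c|c|c|c|c|c|c|c|c||}
\hline
\Phi&{\sf A}_1&{\sf A}_m&{\sf B}_m&{\sf C}_m&{\sf D}_m&{\sf G}_2&{\sf F}_4&{\sf E}_6&{\sf E}_7&{\sf E}_8\\
&&m\geq2&m\geq3&m\geq2&m\geq4&&&&&\\
\hline
d&0&m-1&2m-3&m-1&2m-4&2&7&10&16&28\\
\hline
\varepsilon&2&1&1&2&1&1&1&1&1&1\\
\hline
\end{array}
\]
\end{theorem}

The same proof covers $p=2$ in several types; see Remark~\ref{two}.

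\begin{remark}
The choice of roots and the final torus step are those of~\cite{BKMS}, where the former is credited to Gross and Wallach~\cite{GW}. Restriction to nilpotent subgroups goes back to~\cite{LS}, and primitive characters of $\OO/\pp^n$ are used for a related problem in~\cite{BMS}. The independence of operators that commute up to scalars is a classical observation, associated with Weyl and Schwinger~\cite{Sch}. The contribution of this note is to show that it suffices for Theorem~\ref{main}. We never form the Heisenberg group, and no irreducible representation of it appears.
\end{remark}

\begin{remark}
The closest elementary argument is that of~\cite{BM}, whose authors point out that it can be adapted to other Chevalley groups. It diagonalizes a large abelian subgroup and follows a system of eigenvalues under an explicit family of matrices in the normalizer. In general type this calls for a polarization. Working in $\End(W)$ removes the need for both the large abelian subgroup and the polarization.
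\end{remark}

\section{Notations and preliminaries}

This section collects the textbook facts that we use. Put $R=\OO/\pp^n$ and $I=\pp^{n-1}/\pp^n$. The ring $R$ is local, with $q^n$ elements and $q^n-q^{n-1}$ units, and every non-zero ideal of $R$ contains $I$. Call a character $\chi$ of $(R,+)$ \emph{primitive} if it is non-trivial on $I$, and set $\chi_a(s):=\chi(as)$ for $a\in R$. If $\chi_a=\chi_b$, then $\chi$ is trivial on the ideal $(a-b)R$. Hence
\begin{equation}\label{prim}
\chi\text{ primitive and }a\neq b\quad\Longrightarrow\quad\chi_a\neq\chi_b .
\end{equation}

Let $\Delta$ be a base of $\Phi$, and write $\la{\alpha}{\beta}=2(\alpha,\beta)/(\beta,\beta)$. Fix a Chevalley basis $\{H_\gamma\}_{\gamma\in\Delta}\cup\{e_\alpha\}_{\alpha\in\Phi}$ of the Lie algebra. In this basis the matrix of $\exp(t\ad e_\alpha)$ has entries in $\ZZ[t]$, so it can be evaluated at $t\in R$ to give a matrix $x_\alpha(t)$. As in~\cite{BKMS}, $G:=\G(R)$ is the group generated by all the $x_\alpha(t)$. For $\lambda\in R^\times$ it contains the elements
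\[
w_\gamma(\lambda):=x_\gamma(\lambda)x_{-\gamma}(-\lambda^{-1})x_\gamma(\lambda),\qquad h_\gamma(\lambda):=w_\gamma(\lambda)w_\gamma(-1).
\]
The following relations hold for $\alpha,\beta\in\Phi$ and $\gamma\in\Delta$ (see~\cite[\S\S1--3]{St}).
\begin{enumerate}
\item[(a)] $x_\alpha(s)x_\alpha(t)=x_\alpha(s+t)$, and $x_\alpha(t)H_\gamma=H_\gamma-\la{\alpha}{\gamma}te_\alpha$.
\item[(b)] $h_\gamma(\lambda)x_\alpha(t)=x_\alpha(\lambda^{\la{\alpha}{\gamma}}t)h_\gamma(\lambda)$.
\item[(c)] Suppose that $\alpha+\beta\neq0$, and that $i\alpha+j\beta\notin\Phi$ for all integers $i,j\geq1$ with $i+j\geq3$. If $\alpha+\beta\notin\Phi$, then $x_\alpha(s)$ and $x_\beta(t)$ commute. If $\alpha+\beta\in\Phi$, then
\[
x_\alpha(s)x_\beta(t)=x_{\alpha+\beta}(Nst)\,x_\beta(t)x_\alpha(s),
\]
where $N=\pm(r+1)$ and $r$ is the largest integer with $\beta-r\alpha\in\Phi$.
\end{enumerate}
Relation (c) is just the identity $e^Xe^Y=e^{[X,Y]}e^Ye^X$, valid when $[X,Y]$ commutes with $X$ and $Y$. The passage from $\C$ to $R$ is automatic. Each relation equates matrices or vectors with entries in $\ZZ[s,t,\lambda^{\pm1}]$. Being true for all complex values of the variables, it holds in that ring, and hence for all $s,t\in R$ and $\lambda\in R^\times$.

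\section{The highest root}

Here we specialize these relations to the roots closest to the highest root $\theta$. Set
\[
z(s):=x_\theta(s),\qquad \Sigma:=\{\alpha\in\Phi:\la{\alpha}{\theta}=1\},\qquad \alpha^*:=\theta-\alpha\quad(\alpha\in\Sigma).
\]
Since $\theta$ is long, the Cauchy--Schwarz inequality shows that
\begin{equation}\label{top}
\theta\text{ is the only root $\alpha$ with }\la{\alpha}{\theta}\geq2 .
\end{equation}
For $\alpha\in\Sigma$, the reflection in $\theta$ sends $-\alpha$ to $\alpha^*$. Thus $\alpha^*$ is a root, and it lies in $\Sigma$.

\begin{lemma}\label{rel}
Let $\alpha,\beta\in\Sigma$ and $s,t\in R$. Then $x_\alpha(t)$ commutes with $z(s)$, and it commutes with $x_\beta(s)$ if $\beta\neq\alpha^*$. Moreover, there is a unit $c_\alpha\in R^\times$, independent of $s$ and $t$, such that
\[
x_{\alpha^*}(s)\,x_\alpha(t)\,x_{\alpha^*}(s)^{-1}=z(c_\alpha st)\,x_\alpha(t).
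\]
\end{lemma}

\begin{proof}
For $\beta\in\Sigma\cup\{\theta\}$ and $i,j\geq1$ we have $\la{i\alpha+j\beta}{\theta}\geq i+j$. So $i\alpha+j\beta\neq0$, and by~\eqref{top} it is a root only when $i=j=1$ and $\beta=\alpha^*$. Now (c) gives all the relations, with $c_\alpha=\pm(r+1)$ and $r$ maximal such that $\alpha-r\alpha^*\in\Phi$. The $\alpha^*$-string through $\alpha$ ends at $\theta$, so it begins at $\theta-\la{\theta}{\alpha^*}\alpha^*$. As $\la{\alpha^*}{\theta}=1$, we get
\[
r+1=\la{\theta}{\alpha^*}=\|\theta\|^2/\|\alpha^*\|^2 .
\]
This ratio is $1$ or $3$ in type ${\sf G}_2$, and $1$ or $2$ otherwise. It is therefore prime to $p$.
\end{proof}

\begin{lemma}\label{num}
We have $|\Sigma|=2d$, and $\la{\theta}{\gamma}=\varepsilon$ for some $\gamma\in\Delta$.
\end{lemma}

\begin{proof}
Write the coroot $\theta^\vee$ as $\sum_{\gamma\in\Delta}m_\gamma\gamma^\vee$, so that $h^\vee=1+\sum m_\gamma$ is the dual Coxeter number. Recall that $\theta$ is dominant, and that $\sum_{\alpha>0}\la{\alpha}{\gamma}=2$ for each simple root $\gamma$. Together with~\eqref{top}, this gives
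\[
|\Sigma|+2=\sum_{\alpha>0}\la{\alpha}{\theta}=2(h^\vee-1).
\]
For ${\sf A}_m,{\sf B}_m,{\sf C}_m,{\sf D}_m,{\sf G}_2,{\sf F}_4,{\sf E}_6,{\sf E}_7,{\sf E}_8$ the values of $h^\vee$ are $m+1$, $2m-1$, $m+1$, $2m-2$, $4$, $9$, $12$, $18$, $30$ \cite[\S6.1]{Kac}. In every case $h^\vee-2=d$.

The second claim is read off from~\cite[Plates I--IX]{Bou}. The root $\theta$ is twice a fundamental weight in types ${\sf A}_1$ and ${\sf C}_m$, a sum of two distinct fundamental weights in type ${\sf A}_m$ with $m\geq2$, and a fundamental weight in the remaining types.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Let $V$ be a finite dimensional faithful complex representation of $G$; we identify $G$ with its image in $\mathrm{GL}(V)$. Diagonalizing the finite abelian group $z(R)$ gives
\[
V=\bigoplus_\psi V(\psi),\qquad V(\psi):=\{v\in V: z(s)v=\psi(s)v\text{ for all }s\in R\},
\]
where $\psi$ runs over the characters of $(R,+)$.

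\begin{proposition}\label{key}
If $\chi$ is primitive and $W:=V(\chi)$ is non-zero, then $\dim W\geq q^{dn}$.
\end{proposition}

\begin{proof}
For $\alpha\in\Sigma$, the elements $x_\alpha(t)$ commute with $z(R)$, so we may regard them as invertible operators on $W$. Order $\Sigma$ in any way, and for $\mathbf t=(t_\alpha)\in R^\Sigma$ put
\[
u_{\mathbf t}:=\prod_{\alpha\in\Sigma}x_\alpha(t_\alpha)\ \in\ \End(W)\setminus\{0\}.
\]
By Lemma~\ref{rel}, conjugation by $x_{\alpha^*}(s)$ multiplies the factor $x_\alpha(t_\alpha)$ by the scalar $\chi(c_\alpha st_\alpha)$ and fixes all the other factors. Hence
\[
x_{\alpha^*}(s)\,u_{\mathbf t}\,x_{\alpha^*}(s)^{-1}=\chi_{c_\alpha t_\alpha}(s)\,u_{\mathbf t}\qquad(\alpha\in\Sigma,\ s\in R).
\]
So $u_{\mathbf t}$ is a common eigenvector of these conjugations. By~\eqref{prim} its eigenvalues determine every $c_\alpha t_\alpha$, and thus determine $\mathbf t$. Common eigenvectors with distinct systems of eigenvalues are linearly independent. Therefore
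\[
(\dim W)^2=\dim\End(W)\geq|R|^{|\Sigma|}=q^{2dn}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $\gamma$ as in Lemma~\ref{num}. By (a) we have $z(s)H_\gamma=H_\gamma-\varepsilon se_\theta$. Since $\varepsilon$ is a unit, $z(s)\neq1$ for $s\neq0$. In particular $z(I)$ acts non-trivially on $V$, so $W=V(\chi)$ is non-zero for some primitive $\chi$. For $\lambda\in R^\times$ and $v\in W$, relation (b) gives
\[
z(s)\,h_\gamma(\lambda)^{-1}v=h_\gamma(\lambda)^{-1}z(\lambda^\varepsilon s)\,v=\chi_{\lambda^\varepsilon}(s)\,h_\gamma(\lambda)^{-1}v .
\]
Thus $V(\chi_{\lambda^\varepsilon})$ contains $h_\gamma(\lambda)^{-1}W$, which has dimension at least $q^{dn}$ by Proposition~\ref{key}. By~\eqref{prim}, different values of $\lambda^\varepsilon$ give different summands of $V$.

There are $|R^\times|/\varepsilon$ such values. Indeed, when $\varepsilon=2$ the kernel of $\lambda\mapsto\lambda^2$ is $\{\pm1\}$, because $p$ is odd and so one of $\lambda\pm1$ is a unit. We conclude that
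\[
\dim V\geq\frac1\varepsilon\,\big(q^n-q^{n-1}\big)\,q^{dn}.\qedhere
\]
\end{proof}

\begin{remark}\label{two}
The hypothesis on $p$ served only to make $\varepsilon$ and the integers $c_\alpha$ invertible in $R$. In types ${\sf A}_m$ $(m\geq2)$, ${\sf D}_m$, ${\sf E}_6$, ${\sf E}_7$, ${\sf E}_8$ and ${\sf G}_2$ all of these integers are odd. For those types the bound of Theorem~\ref{main} therefore holds also when $p=2$, a case excluded in~\cite{BKMS}.
\end{remark}

\end{document}
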